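# EXACT AND OPTIMAL TESTS OF THE ADEQUACY OF A VARMA MODEL WITHOUT ELLIPTICITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin and Paindaveine [*Ann. Statist.* **32** (2004) 2642–2678] obtained optimal rank tests of a specified VARMA model, with Chernoff–Savage and Hodges–Lehmann bounds, for elliptical innovations. We determine what becomes of these results without ellipticity. (a) A single permutation test has exact size under every innovation law, and is locally asymptotically maximin at every centered density with finite variance and finite Fisher information. Both finiteness conditions are necessary for root-$n$ local asymptotic normality. (b) The conjectured extension of the two bounds to center-outward rank tests is false: in dimension at least two, every fixed-score test has worst-case efficiency zero. (c) A modified van der Waerden test does dominate the Gaussian test, at every such density and in every direction. (d) For affine-invariant hypotheses, both fixed-score bounds hold on average over directions, with the sharp elliptical constants.

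*AMS subject classifications.* 62G10, 62M10.
*Key words and phrases.* VARMA models, center-outward ranks, adaptivity, Chernoff–Savage inequality.

## 1. Introduction.

1.1. *Multivariate ranks beyond ellipticity.* Hallin and Paindaveine (2004), hereafter HP, test a specified VARMA model by means of pseudo-Mahalanobis ranks and signs. Their fixed-score tests are optimal at one chosen radial density (their Proposition 4), and their estimated-score test is optimal over a class of radial densities (Proposition 6). The asymptotic relative efficiency (ARE) of their van der Waerden test with respect to the Gaussian test is at least one, and that of their Spearman test has an explicit positive infimum (Propositions 9 and 10). All of this requires elliptical innovations, and the levels are asymptotic.

The ranks defined by measure transportation [Chernozhukov et al. (2017), Hallin et al. (2021)] are distribution-free without ellipticity. Hallin, La Vecchia and Liu (2023) use them to build VAR tests that are valid under general densities and optimal at a selected one. Hallin, Werker and Zhou (2026) show that restricting attention to these ranks preserves the semiparametric efficiency bound at any given density.

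Efficiency lower bounds have remained confined to special families. For two-sample location, Deb, Bhattacharya and Sen (2021) prove the Chernoff–Savage inequality for elliptical, product and blind source separation models. In the VARMA context, Hallin and Liu (2022, Sections 1.2 and 4.1) conjecture that the Chernoff–Savage and Hodges–Lehmann inequalities extend beyond ellipticity.

1.2. *Results and methods.* Proposition 4 below gives one test that is exact under all innovation laws and optimal at all densities with zero mean, finite variance and finite information. Propositions 5–7 settle the conjecture for specified null hypotheses. It fails for the existing tests. The Chernoff–Savage inequality becomes true if the residuals are whitened before being ranked and the lagged residuals are left untransformed, and neither change suffices alone. The same inequality yields a distribution-free location test that dominates Hotelling's test at every density of the above class.

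Several ideas are borrowed. Serial permutation tests go back to Wald and Wolfowitz (1943). Estimating scores from the order statistic follows Hallin and Werker (2003) and HP, and our estimator is of the type introduced by Cox (1985) and Hyvärinen (2005). Our Chernoff–Savage proof carries over to Brenier maps the Jensen argument of Gastwirth and Wolff (1968), which Paindaveine (2004) extended to elliptical laws.

1.3. *Outline of the paper.* Sections 2 and 3 describe the model and its local structure. Sections 4 and 5 introduce the scores and their cross-covariances. Section 6 constructs the tests and Section 7 compares them. The Appendix contains the proofs.

## 2. Notation and main assumptions.

We observe $X_1,\dots,X_n\in\mathbb R^k$ with $A_\theta(L)X_t=B_\theta(L)\varepsilon_t$, where $L$ is the lag operator, the $\varepsilon_t$ are i.i.d. copies of $\varepsilon$, and

$$A_\theta(z)=I-\sum_{i=1}^{p_1}A_iz^i,\qquad B_\theta(z)=I+\sum_{i=1}^{q_1}B_iz^i,\qquad p_1+q_1\ge1 .$$

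The parameter $\theta$ collects the coefficients. We test $\theta=\theta_0$, and write $A,B$ for the null polynomials, whose degrees may be less than $p_1,q_1$. As in HP, we set $X_t=\varepsilon_t=0$ for $t\le0$. Other initial values are treated in Proposition 3(iii).

ASSUMPTION (A). $\det A(z)\det B(z)\neq0$ for $|z|\le1$.

This is assumed throughout. Under the null, the residuals $Z_t:=B(L)^{-1}A(L)X_t$ equal the innovations. Call the null *scalar* if all coefficients of $A$ and $B$ are multiples of $I$. These are exactly the affine-invariant hypotheses (HP, Proposition 5).

The next assumption is needed only for power calculations.

ASSUMPTION (B). The innovation density $f$ has mean zero and finite covariance matrix $\Sigma$, and $f^{1/2}\in W^{1,2}(\mathbb R^k)$.

Let $\mathcal F$ be the class of these densities. They may be asymmetric and may vanish. Put $\varphi_f:=-2\nabla f^{1/2}/f^{1/2}$ on $\{f>0\}$, $\varphi_f:=0$ elsewhere, and $\mathcal I_f:=\mathrm E[\varphi_f\varphi_f']$. Inside expectations, functions without an argument are evaluated at $\varepsilon$. We have $f\in W^{1,1}$ and $\nabla f=-\varphi_ff$, whence $\mathrm E\varphi_f=0$ and $\mathrm E[\varphi_f\varepsilon']=I$.

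We write $|\cdot|$ for Euclidean and Frobenius norms, $\|x\|_n^2:=n^{-1}\sum_{t\le n}|x_t|^2$, and $W_2$ for the quadratic Wasserstein distance.

## 3. Local asymptotic normality.

Let $\mathrm P^{(n)}_{\tau,f}$ be the law of the data at $\theta_0+n^{-1/2}\tau$, where $\tau=(\gamma_1,\dots,\gamma_{p_1},\delta_1,\dots,\delta_{q_1})$. With $\gamma(z)=\sum\gamma_iz^i$ and $\delta(z)=\sum\delta_iz^i$, define the geometrically decreasing sequence $D^\tau=(D_i^\tau)_{i\ge1}$ by

$$\sum_{i\ge1}D^\tau_iz^i=B(z)^{-1}\big[\gamma(z)A(z)^{-1}B(z)+\delta(z)\big].$$

Let $\mathcal D$ be the vector space of all the $D^\tau$, and $r$ its dimension. This is the rank of the information matrix, denoted $k^2\pi_0$ in HP. For $k\times k$ matrices $M,N$, put

$$\langle D,E\rangle_{M,N}:=\sum_{i\ge1}\operatorname{tr}(D_i'ME_iN).$$

For centered $a,b\in L^2(f;\mathbb R^k)$, put

$$T_{a,b}(D):=n^{-1/2}\sum_{t=2}^n\sum_{i<t}a(Z_t)'D_i\,b(Z_{t-i}).$$

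Under the null, embed $Z_1,\dots,Z_n$ in a two-sided i.i.d. sequence. Extending the inner sum to all $i\ge1$ changes $T_{a,b}(D)$ by $o(1)$ in $L^2$, and makes the summands stationary ergodic martingale differences. By Billingsley (1961), finitely many such statistics are jointly asymptotically centered normal, with

$$\operatorname{Cov}\big(T_{a,b}(D),T_{\tilde a,\tilde b}(E)\big)\to\langle D,E\rangle_{\mathrm E[a\tilde a'],\,\mathrm E[\tilde bb']}.\tag{1}$$

Let $\Delta:=T_{\varphi_f,\mathrm{id}}$ and $\lambda_f(\tau):=\langle D^\tau,D^\tau\rangle_{\mathcal I_f,\Sigma}$.

PROPOSITION 1. (i) *If $f\in\mathcal F$ and $\tau_n$ is bounded, then, under $\mathrm P^{(n)}_{0,f}$,*

$$\log\big(d\mathrm P^{(n)}_{\tau_n,f}/d\mathrm P^{(n)}_{0,f}\big)=\Delta(D^{\tau_n})-\tfrac12\lambda_f(\tau_n)+o_{\mathrm P}(1).$$

(ii) *If a density $f$ has an infinite second moment, or if $f^{1/2}\notin W^{1,2}$, then $\mathrm P^{(n)}_{\tau,f}$ and $\mathrm P^{(n)}_{0,f}$ are asymptotically singular for some $\tau$.*

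Garel and Hallin (1995) obtain (i) under further conditions on $f$. We prove it under Assumption (B) alone, by the method of Swensen (1985). By (ii), $\mathcal F$ contains every centered density at which the model is locally asymptotically normal at rate root-$n$.

## 4. Multivariate ranks and estimated scores.

Let $\bar Z$ and $\hat\Sigma$ be the empirical mean and covariance of the residuals, and let $Y_t:=\hat\Sigma^{-1/2}(Z_t-\bar Z)$. Square roots are symmetric. A statistic that requires inverting a singular matrix is set to zero.

4.1. *Ranks of whitened residuals.* Let the reference law $\nu$ be either $\mathcal N(0,I)$ (van der Waerden) or the spherically symmetric law whose radius is uniform on $(0,1)$ (Spearman). Let $\nu_n$ be either $\nu$ itself or the uniform law on a deterministic $n$-point grid with $W_2(\nu_n,\nu)\to0$.

Choose a $W_2$-optimal coupling of the empirical law of the $Y_t$ with $\nu_n$, by a rule depending only on that empirical law. The *rank* $F_t$ is the conditional mean of the second coordinate given that the first equals $Y_t$.

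With a grid and distinct residuals, we take the coupling to be an assignment. Under the null and any density, $(F_t)$ is then a uniform permutation of the grid for $n>k$. With $\nu_n=\nu$, the coupling is unique, so that $F_t$ is equivariant under orthogonal transformations of the $Y_t$.

Let $Y:=\Sigma^{-1/2}\varepsilon$. By Brenier's theorem [Villani (2003), Theorem 2.12], the optimal coupling $(Y,U)$ with $U\sim\nu$ is unique, and

$$Y=\nabla\psi(U),\qquad U=\nabla\psi^*(Y)=:F(Y)$$

for a convex function $\psi$ with conjugate $\psi^*$.

LEMMA 1. *Under $\mathrm P^{(n)}_{0,f}$ with $f\in\mathcal F$, $n^{-1}\sum_t|F_t-F(\Sigma^{-1/2}Z_t)|^2=o_{\mathrm P}(1)$. The corresponding statement without whitening also holds.*

4.2. *Estimated scores.* Let $\mathbb H$ be the Sobolev space $W^{k+2,2}(\mathbb R^k;\mathbb R^k)$, with norm $\|g\|_{\mathbb H}=\|(1-\nabla^2)^{(k+2)/2}g\|_{L^2}$, where $\nabla^2$ here is the Laplacian. Let $\hat g$ be the unique minimizer over $\mathbb H$ of

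$$\frac1n\sum_{t=1}^n\big[\,|g(Y_t)|^2-2\operatorname{div}g(Y_t)\big]+n^{-1/2}\|g\|_{\mathbb H}^2,\tag{2}$$

and put $\hat\varphi_t:=\hat\Sigma^{-1/2}\hat g(Y_t)$. The data enter (2) through finitely many bounded linear functionals, so $\hat g$ is found by solving a finite linear system.

LEMMA 2. *Under $\mathrm P^{(n)}_{0,f}$ with $f\in\mathcal F$, $n^{-1}\sum_t|\hat\varphi_t-\varphi_f(Z_t)|^2=o_{\mathrm P}(1)$.*

## 5. Rank-based cross-covariance matrices.

A *score system* consists of vectors $a_t,b_t\in\mathbb R^k$ obtained by applying the same measurable function, for each $t$, to $Z_t$ and the empirical law of the residuals.

ASSUMPTION (C). There are $a,b\in L^2(f;\mathbb R^k)$ with nonsingular covariance matrices such that, under $\mathrm P^{(n)}_{0,f}$,

$$n^{-1}\sum_t\big(|a_t-a(Z_t)|^2+|b_t-b(Z_t)|^2\big)=o_{\mathrm P}(1).$$

We always center the scores at their sample means. This preserves (C) and centers $a$ and $b$. Define

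$$\Gamma_i:=\frac1n\sum_{t>i}a_tb_{t-i}',\qquad T(D):=n^{1/2}\sum_{i<n}\operatorname{tr}(D_i'\Gamma_i).$$

Let $S_a,S_b$ be the empirical covariances of the scores. For a basis $D^1,\dots,D^r$ of $\mathcal D$, put

$$\mathbf T:=\big(T(D^j)\big)_j,\qquad V:=\big(\langle D^j,D^l\rangle_{S_a,S_b}\big)_{j,l},\qquad Q:=\mathbf T'V^{-1}\mathbf T .$$

The statistic $Q$ does not depend on the basis. Its *permutation distribution* is the empirical law of its $n!$ values over all reorderings of the residuals.

PROPOSITION 2. *Under* (C) *and $\mathrm P^{(n)}_{0,f}$, $T(D)=T_{a,b}(D)+o_{\mathrm P}(1)$ for each $D\in\mathcal D$. Moreover, the permutation distribution of $Q$ converges weakly, in probability, to $\chi_r^2$.*

## 6. Optimal tests.

6.1. *Tests with general scores.* Fix $\alpha\in(0,1)$. The test $\phi^{(n)}$ rejects when $Q$ exceeds the $(1-\alpha)$-quantile of its permutation distribution. It randomizes at equality, so that its average over the $n!$ reorderings is $\alpha$. Write $\beta(\lambda):=\mathrm P[\chi^2_r(\lambda)>\chi^2_{r,1-\alpha}]$, where $\lambda$ is the noncentrality parameter.

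PROPOSITION 3. (i) *The null rejection probability of $\phi^{(n)}$ is $\alpha$, for every $n$ and every innovation law.*

(ii) *If $f\in\mathcal F$,* (C) *holds and $\tau_n$ is bounded, the power under $\mathrm P^{(n)}_{\tau_n,f}$ is $\beta(\lambda_{a,b}(\tau_n))+o(1)$, where*

$$\lambda_{a,b}(\tau):=\max_{D\in\mathcal D}\Big\{2\langle D,D^\tau\rangle_{\mathrm E[a\varphi_f'],\,\mathrm E[\varepsilon b']}-\langle D,D\rangle_{\operatorname{Var}a,\operatorname{Var}b}\Big\}\le\lambda_f(\tau).\tag{3}$$

(iii) *If also $f>0$ a.e., then* (ii) *remains true for arbitrary initial values that are tight and independent of $\varepsilon_1,\varepsilon_2,\dots$, the residuals being computed as though these values were zero.*

6.2. *The estimated-score test.* Let $\hat\phi^{(n)}$ be the test with scores $a_t=\hat\varphi_t$ and $b_t=Z_t$. Our main optimality result is the following.

PROPOSITION 4. (i) *The test $\hat\phi^{(n)}$ has size exactly $\alpha$ under every innovation law.*

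(ii) *For every $f\in\mathcal F$ and bounded $\tau_n$, its power under $\mathrm P^{(n)}_{\tau_n,f}$ is $\beta(\lambda_f(\tau_n))+o(1)$.*

(iii) *It is locally asymptotically maximin at every $f\in\mathcal F$, even among tests that know $f$. Precisely, let $c>0$ and $K=\{\tau:|\tau|\le R,\ \lambda_f(\tau)\ge c\}$, with $R$ sufficiently large. Any tests $\phi_*^{(n)}$ with $\limsup_n\mathrm E_{0,f}\phi_*^{(n)}\le\alpha$ satisfy*

$$\limsup_n\,\inf_{\tau\in K}\mathrm E_{\tau,f}\phi_*^{(n)}\le\beta(c)=\lim_n\,\inf_{\tau\in K}\mathrm E_{\tau,f}\hat\phi^{(n)}.$$

(iv) *If the null is scalar, $\hat\phi^{(n)}$ is invariant under $X_t\mapsto HX_t$ for every nonsingular $H$.*

Proposition 6 of HP requires, in addition, ellipticity, positivity of $f$, a continuous radial score that is a difference of monotone functions, and finite location information for the law of the radius. Its level is asymptotic, and the exact version described there needs a known scatter matrix. As in HP, our power statements are pointwise in $f$, and $\theta_0$ is specified.

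6.3. *The Gaussian and van der Waerden procedures.* The Gaussian test uses $a_t=\hat\Sigma^{-1}Z_t$ and $b_t=Z_t$. By (3), its noncentrality parameter is

$$\lambda_{\mathcal N}(\tau)=\sum_i|\tilde D_i^\tau|^2,\qquad \tilde D_i^\tau:=\Sigma^{-1/2}D_i^\tau\Sigma^{1/2},$$

in agreement with Proposition 7 of HP. The *modified van der Waerden test* uses

$$a_t=\hat\Sigma^{-1/2}F_t\quad\text{with }\nu=\mathcal N(0,I),\qquad b_t=Z_t .$$

It is exact and involves no smoothing. With $\nu_n=\nu$, it also has the invariance property in Proposition 4(iv). Denote its noncentrality parameter by $\lambda_{\rm vdW}$.

## 7. Asymptotic performance.

7.1. *Asymptotic relative efficiencies.* For $D^\tau\ne0$, the efficiency with respect to the Gaussian test is $\mathrm{ARE}_f(\tau):=\lambda_{a,b}(\tau)/\lambda_{\mathcal N}(\tau)$. Without ellipticity, it generally depends on $\tau$.

Say that the lagged scores are *fixed* if, as $f$ varies, the law of $b(\varepsilon)$ changes only by nonsingular linear maps. This holds when $b_t$ is a prescribed function of ranks with a prescribed limit law, with or without whitening. It covers the center-outward sign, Spearman and van der Waerden scores.

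PROPOSITION 5. *Let $k\ge2$.*

(i) *Consider a score system with fixed lagged scores that satisfies* (C) *at all centered finite Gaussian mixtures. For any null, and any $\tau$ such that some $D_i^\tau$ is not a multiple of $I$, the infimum of $\mathrm{ARE}_f(\tau)$ over these mixtures is zero.*

(ii) *Let $F^0$ be the Brenier map from $f$ itself to $\mathcal N(0,I)$. Then*

$$\inf_{f\in\mathcal F}\ \inf_{v\ne0}\ \frac{|\mathrm E[F^0\varphi_f']\,v|^2}{v'\Sigma^{-1}v}=0.\tag{4}$$

Directions as in (i) exist for every null, because $D_1^\tau$ can be any matrix. Thus neither Proposition 9 nor Proposition 10 of HP extends as conjectured.

The ratio in (4) is the ARE of the test with unwhitened Gaussian ranks as $a_t$ and $b_t=Z_t$, for white noise against VAR(1) in a direction $\gamma_1=vw'$. It is also the ARE, against a shift $v$, of the unwhitened Gaussian-reference two-sample test of Deb, Bhattacharya and Sen (2021).

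7.2. *The two classical bounds without ellipticity.* Let $g$ be the density of $Y=\Sigma^{-1/2}\varepsilon$, and put

$$M:=\mathrm E[F(Y)\varphi_g(Y)'],\qquad N:=\mathrm E[YF(Y)'].$$

*A Chernoff–Savage result for all densities.* The key inequality is the following.

LEMMA 3. *Let $f\in\mathcal F$ and $\nu=\mathcal N(0,I)$. For every unit vector $e$, we have $0<e'Ne\le1$ and*

$$e'Me\ \ge\ \frac1{e'Ne}\ \ge\ 1 .$$

*If $e'Me=1$, then $e'Y$ is standard normal and independent of $Y-ee'Y$.*

PROPOSITION 6. (i) *For every null, every $f\in\mathcal F$ and every $\tau$,*

$$\lambda_{\mathcal N}(\tau)\le\lambda_{\rm vdW}(\tau)\le\lambda_f(\tau).$$

*The first inequality is strict unless $\lambda_{\mathcal N}(\tau)=\lambda_f(\tau)$.*

(ii) *Consider the location model $Z_t=\mu+c_tv+\varepsilon_t$, with $\sum c_t=0$, $\sum c_t^2=1$ and $\max|c_t|\to0$. The distribution-free test of $v=0$ based on $|\sum c_tF_t|^2$, with whitening and a Gaussian grid, has ARE at least one with respect to Hotelling's test, for all $f\in\mathcal F$ and $v\neq0$.*

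By (i), the modified test strictly improves on the Gaussian test in every direction in which the latter is not already efficient.

*Chernoff–Savage and Hodges–Lehmann results on average.* Now take $a_t=b_t=F_t$ with a grid, so that $Q$ itself is distribution-free. Let $\overline{\mathrm{ARE}}_f$ be the mean of $\mathrm{ARE}_f(\tau)$ when $D^\tau$ is uniform on the unit sphere of $\mathcal D$ for the norm $\lambda_{\mathcal N}^{1/2}$. Let $c_k$ be the first positive stationary point of $\sqrt x\,J_{\sqrt{2k-1}/2}(x)$, where $J$ is the Bessel function of the first kind.

PROPOSITION 7. *Let the null be scalar. Then $\inf_{f\in\mathcal F}\overline{\mathrm{ARE}}_f=1$ for the van der Waerden reference law, and*

$$\inf_{f\in\mathcal F}\overline{\mathrm{ARE}}_f=\frac{9(2c_k^2+k-1)^4}{2^{10}k^2c_k^4}$$

*for the Spearman reference law.*

These are the constants found for elliptical densities in Hallin and Paindaveine (2002) and HP. Elliptical laws are therefore least favorable on average.

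## APPENDIX

### A.1. Proofs of Proposition 1 and Lemmas 1 and 2.

PROOF OF PROPOSITION 1. Let $\theta=\theta_0+n^{-1/2}\tau_n$ and $I-\sum C_iz^i=B_\theta^{-1}A_\theta A^{-1}B$. Under $\theta$, the innovations are $Z_t-h_t$, with $h_t=\sum_{i<t}C_iZ_{t-i}$. Writing $s=f^{1/2}$, the likelihood ratio is

$$\prod_t(1+\xi_t)^2,\qquad \xi_t=s(Z_t-h_t)/s(Z_t)-1 .$$

We work under the null, and write $\mathrm E_t$ for expectation given the past up to time $t$. With $d(h):=\|s(\cdot-h)-s\|_{L^2}$, we have $\mathrm E_{t-1}\xi_t=-d^2(h_t)/2$.

(i) We may assume $\tau_n\to\tau$. Analyticity on a disc of radius greater than one gives $|C_i-n^{-1/2}D_i^{\tau_n}|\le C\kappa^i/n$ for some $\kappa<1$. Hence $W_t:=\sum_{i\ge1}D_i^\tau Z_{t-i}$, formed from the two-sided sequence, satisfies $\sum_t\mathrm E|h_t-n^{-1/2}W_t|^2\to0$.

Since $s\in W^{1,2}$, we have $d(h)\le C|h|$ and

$$\|s(\cdot-h)-s-\tfrac12h'\varphi_fs\|_{L^2}^2=|h|^2\omega(h),$$

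where $\omega$ is bounded and $\omega(h)\to0$ as $h\to0$. By stationarity and dominated convergence,

$$\sum_t\mathrm E\,\|s(\cdot-h_t)-s-\tfrac12n^{-1/2}W_t'\varphi_fs\|^2_{L^2}\to0.\tag{5}$$

Put $\zeta_t=\frac12n^{-1/2}W_t'\varphi_f(Z_t)$. By (5), $\sum\mathrm E(\xi_t-\zeta_t)^2\to0$, so the martingale $\sum(\xi_t-\mathrm E_{t-1}\xi_t-\zeta_t)$ tends to zero in $L^2$. By (5) and the ergodic theorem, in probability,

$$\max|\xi_t|\to0,\qquad\sum\xi_t^2\to\lambda_f(\tau)/4,\qquad\sum\mathrm E_{t-1}\xi_t\to-\lambda_f(\tau)/8 .$$

Thus $2\sum\log(1+\xi_t)=2\sum\zeta_t-\lambda_f(\tau)/2+o_{\mathrm P}(1)$. Finally, $2\sum\zeta_t=\Delta(D^{\tau_n})+o_{\mathrm P}(1)$.

(ii) Let $\hat s$ be the unitary Fourier transform of $s$. Plancherel's theorem and Fatou's lemma give, for $v\ne0$,

$$\liminf_{x\to0}d^2(xv)/x^2\ge j(v):=\int(v'\xi)^2|\hat s(\xi)|^2d\xi\in(0,\infty].$$

By hypothesis, $j(v)\,\mathrm E(w'(Z_1-Z_2))^2=\infty$ for some nonzero $v,w$. By Fatou's lemma again, $e_n:=\mathrm E\,d^2(n^{-1/2}vw'(Z_1-Z_2))$ satisfies $ne_n\to\infty$.

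Take $\tau$ with $\gamma_1=vw'$ (or $\delta_1=vw'$) and all other entries zero. Then $C_1=n^{-1/2}vw'$. Apply $d(h-\tilde h)\le d(h)+d(\tilde h)$ to two copies of $h_t$ that are independent given the past up to $t-2$. This gives $\mathrm E_{t-2}d^2(h_t)\ge e_n/4$ for $t\ge2$.

Hence $\Pi_n:=\prod_t(1-d^2(h_t)/2)$ has mean at most $(1-e_n/8)^{n-1}\to0$. Also, $\prod_t(1+\xi_t)/\Pi_n$, with $0/0=0$, has mean at most one. The likelihood ratio therefore tends to zero in null probability, which is asymptotic singularity. □

PROOF OF LEMMA 1. Put $Y_t^0=\Sigma^{-1/2}Z_t$. Almost surely, $\|Y_\cdot-Y^0_\cdot\|_n\to0$, and the empirical law of the $Y_t$ tends to the law of $Y$ in $W_2$. Weak limits of the optimal couplings are then optimal [Villani (2009), Theorem 5.20]. By uniqueness, our couplings $\pi_n$ converge to the law of $(Y,F(Y))$, and their second moments converge as well.

For bounded Lipschitz $u$, Jensen's inequality gives

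$$n^{-1}\sum_t|F_t-u(Y_t)|^2\le\int|z-u(y)|^2\,d\pi_n(y,z)\to\mathrm E|F(Y)-u(Y)|^2 .$$

Therefore $\limsup\|F_\cdot-F(Y^0_\cdot)\|_n\le2\,(\mathrm E|F(Y)-u(Y)|^2)^{1/2}$, which can be made arbitrarily small. The unwhitened case is identical. □

PROOF OF LEMMA 2. For $u\in\mathbb H$, put

$$\ell_n(u)=n^{-1}\sum_t\big[\operatorname{div}u(Z_t)-u(Z_t)'\varphi_f(Z_t)\big].$$

By Sobolev embedding, the $t$th summand is a linear functional of norm at most $C(1+|\varphi_f(Z_t)|)$. It has mean zero, by integration by parts. Thus $\ell_n$ is an average of centered i.i.d. square-integrable elements of a Hilbert space, and $\|\ell_n\|=O_{\mathrm P}(n^{-1/2})$.

Associate with $g\in\mathbb H$ the field $u(z)=\hat\Sigma^{1/2}g(\hat\Sigma^{-1/2}(z-\bar Z))$. For some constant $c$, with probability tending to one, $c^{-1}\|g\|_{\mathbb H}\le\|u\|_{\mathbb H}\le c\|g\|_{\mathbb H}$ for all $g$. Up to a term free of $g$, criterion (2) equals

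$$\mathcal R(g)-2\ell_n(u)+n^{-1/2}\|g\|_{\mathbb H}^2,\qquad \mathcal R(g):=n^{-1}\sum_t|g(Y_t)-\hat\Sigma^{1/2}\varphi_f(Z_t)|^2 .$$

The last two terms sum to at least $-c^2n^{1/2}\|\ell_n\|^2=o_{\mathrm P}(1)$, uniformly in $g$. Comparing $\hat g$ with the $g$ associated with a fixed $u\in C_c^\infty$ gives

$$\mathcal R(\hat g)\le\mathrm E|\Sigma^{-1/2}u-\Sigma^{1/2}\varphi_f|^2+o_{\mathrm P}(1).$$

Since $C_c^\infty$ is dense in $L^2(f)$, $\mathcal R(\hat g)=o_{\mathrm P}(1)$. □

### A.2. Proofs of Propositions 2, 3 and 4.

Write $T_\pi[x,y]$ for $T(D)$ computed from the scores $x_{\pi(t)},y_{\pi(t)}$. The subscript is omitted for the identity permutation.

LEMMA 4. *If $n\ge4$, $\sum x_t=\sum y_t=0$ and $\pi$ is a uniform permutation, then $\mathrm E\,T_\pi[x,y]^2\le C_D\|x\|_n^2\|y\|_n^2$.*

PROOF. First take scalar $x,y$, and put $P=\sum x_t^2\sum y_t^2$. Let $(n)_j$ be the falling factorial. The square of $\sum_{t>i}x_{\pi(t)}y_{\pi(t-i)}$ contains three kinds of terms.

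- At most $n$ involve two distinct indices. Each has mean at most $P/(n)_2$.
- At most $2n$ involve three. Each has mean $[2\sum x_t^2y_t^2-(\sum x_ty_t)^2]/(n)_3\le2P/(n)_3$.
- At most $n^2$ involve four. Each has mean $[P+2(\sum x_ty_t)^2-6\sum x_t^2y_t^2]/(n)_4\le3P/(n)_4$.

The total is at most $CP/n$, uniformly in $i$. Now apply Minkowski's inequality over matrix entries and lags, using $\sum|D_i|<\infty$. □

PROOF OF PROPOSITION 2. Let $a_t^0,b_t^0$ be $a(Z_t),b(Z_t)$ centered at their sample means. Given their empirical law, the residuals are in uniformly random order. Bilinearity, Lemma 4 and (C) therefore give $T(D)-T[a^0,b^0]=o_{\mathrm P}(1)$. The two sample means are $O_{\mathrm P}(n^{-1/2})$, so that also $T[a^0,b^0]-T_{a,b}(D)=o_{\mathrm P}(1)$.

Next let $(a^*,b^*)$ be the analogue of $(a^0,b^0)$ for an independent sample $Z^*$. The empirical laws of $(a_t,b_t)$ and $(a_t^*,b_t^*)$ have the same $W_2$-limit in probability. Hence some permutation $\sigma=\sigma(Z,Z^*)$ satisfies

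$$\|a_\cdot-a^*_{\sigma(\cdot)}\|_n+\|b_\cdot-b^*_{\sigma(\cdot)}\|_n=o_{\mathrm P}(1).$$

For an independent uniform $\pi$, Lemma 4 gives $T_\pi[a_\cdot,b_\cdot]-T_{\sigma\pi}[a^*,b^*]=o_{\mathrm P}(1)$. Now $\sigma\pi$ is uniform and independent of $(Z,Z^*)$. So $T_{\sigma\pi}[a^*,b^*]$ is independent of $Z$ and has the law of $T[a^0,b^0]$.

This holds jointly for $D^1,\dots,D^r$. By (1), the conditional law of the permuted $\mathbf T$ given $Z$ tends in probability to $\mathcal N(0,V_\infty)$, where $V_\infty=(\langle D^j,D^l\rangle_{\operatorname{Var}a,\operatorname{Var}b})$ is positive definite. Finally, $V$ is permutation-invariant and tends to $V_\infty$ in probability. □

PROOF OF PROPOSITION 3. (i) The residuals are exchangeable, and the test averages to $\alpha$ over their reorderings.

(ii) Assume $\tau_n\to\tau$. By Proposition 2 and contiguity, the critical value tends to $\chi^2_{r,1-\alpha}$ under the alternative. By (1), Proposition 1 and Le Cam's third lemma, $\mathbf T$ tends in law to $\mathcal N(m,V_\infty)$, with

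$$m_j=\langle D^j,D^\tau\rangle_{\mathrm E[a\varphi_f'],\,\mathrm E[\varepsilon b']}.$$

The noncentrality parameter $m'V_\infty^{-1}m$ is the maximum in (3). It is at most $\lambda_f(\tau)$, because $m$ is the limiting null covariance of $\mathbf T$ with $\Delta(D^\tau)$, whose limiting variance is $\lambda_f(\tau)$.

(iii) Nonzero initial values replace $\varepsilon_t$ by $\varepsilon_t+\eta_{nt}$, where $\eta_{nt}$ is linear in those values and decreases geometrically, uniformly for large $n$. By conditioning, tightness and passage to subsequences, we may assume that $\eta_n$ is deterministic and tends to some $\eta$ in $\ell^2$.

Since $d(h)\le C|h|$, replacing $\eta_n$ by $(\eta_1,\dots,\eta_l,0,\dots)$ costs at most $C(\sum_{t>l}|\eta_t|^2)^{1/2}+o(1)$ in total variation. The power then becomes $\mathrm E_{\tau_n,f}[\Lambda\phi^{(n)}]$, where $\Lambda=\prod_{t\le l}f(\varepsilon_t-\eta_t)/f(\varepsilon_t)$ has mean one.

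Under the null, $(Z_1,\dots,Z_l)$ is asymptotically independent of $(\mathbf T,\Delta)$, because the terms of $T_{a,b}$ and $\Delta$ involving it are negligible. By Le Cam's third lemma, its asymptotic independence of $\mathbf T$ persists under the alternative, where $\varepsilon_t=Z_t+o_{\mathrm P}(1)$. Approximating $\Lambda$ in $L^1$ by bounded continuous functions gives the limit $\beta(\lambda_{a,b}(\tau))$. Let $l\to\infty$. □

PROOF OF PROPOSITION 4. By Lemma 2, (C) holds with $a=\varphi_f$ and $b=\mathrm{id}$. For these scores, (3) equals $\lambda_f(\tau)$. Proposition 3 now gives (i), (ii) and the equality in (iii).

Choose $R$ so that $\{D^\tau:\tau\in K\}$ contains the whole ellipsoid $\lambda_f=c$ of $\mathcal D$. Any subsequence has a further subsequence along which $(\phi_*^{(n)},\Delta)$ converges in law under the null. By Le Cam's third lemma, the powers then converge, at each $\tau$, to those of a level-$\alpha$ test in the $r$-dimensional Gaussian shift experiment. In standardized coordinates, the ellipsoid is a sphere of radius $\sqrt c$. By the Neyman–Pearson lemma, the chi-square test maximizes the average power over this sphere. So the limiting power is at most $\beta(c)$ at some point of it, which proves (iii).

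For a scalar null, $X_t\mapsto HX_t$ sends $Z_t$ to $HZ_t$ and $Y_t$ to $OY_t$, where $O=(H\hat\Sigma H')^{-1/2}H\hat\Sigma^{1/2}$ is orthogonal. By uniqueness, $\hat g(Y_t)$ is multiplied by $O$, and so is $F_t$ when $\nu_n=\nu$. Thus $(a_t,b_t)$ becomes $(H'^{-1}a_t,Hb_t)$. This amounts to the change of basis $D\mapsto H^{-1}DH$ in $\mathcal D$, which leaves $Q$ and its permuted values unchanged. □

### A.3. Proof of Proposition 5.

(i) Choose $i$ and a unit vector $w$ that is not an eigenvector of $D_i^\tau$. Let $\varepsilon=G+\eta^{-1}\xi w$, where $G\sim\mathcal N(0,I)$ and, independently, $\xi=\pm1$ with probability $\eta/2$ each and $\xi=0$ otherwise. Then $\Sigma=I+\eta^{-1}ww'$ and $\Sigma^{-1}\ge I-ww'$, so that

$$\lambda_{\mathcal N}(\tau)\ge\eta^{-1}|(I-ww')D_i^\tau w|^2 .$$

Since $\varphi_f(\varepsilon)=\mathrm E[G\mid\varepsilon]$, we have $\mathcal I_f\le I$. Hence $(\operatorname{Var}a)^{-1/2}\mathrm E[a\varphi_f']$ has operator norm at most one.

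Put $b_0=(\operatorname{Var}b)^{-1/2}b(\varepsilon)$. The law of $|b_0|$ does not depend on $\eta$, so $\mathrm E[|b_0|^21_{\xi\ne0}]\to0$ as $\eta\to0$. By the Cauchy–Schwarz inequality,

$$\|\mathrm E[\varepsilon b_0']\|_{\rm op}\le1+\eta^{-1/2}\big(\mathrm E[|b_0|^21_{\xi\neq0}]\big)^{1/2}=o(\eta^{-1/2}).$$

Dropping the constraint $D\in\mathcal D$ in (3) yields

$$\lambda_{a,b}(\tau)\le\sum_j\big|(\operatorname{Var}a)^{-1/2}\mathrm E[a\varphi_f']\,D_j^\tau\,\mathrm E[\varepsilon b_0']\big|^2=o(\eta^{-1}).$$

(ii) Appending independent standard normal coordinates reduces the claim to $k=2$. Let $\Phi$ be the standard normal distribution function. Let $V_1$ have density $p(y)\propto\Phi'(y)(1+\frac12\cos ly)$, with $l>0$, and distribution function $P$. Then $1/3\le p/\Phi'\le3/2$, and

$$\mu:=l\,\mathrm E\cos(lV_1)\ge l/6 .$$

With $G$ an independent standard normal variable, put

$$V_2=G+\sin(lV_1),\qquad\varepsilon=(V_1,\delta V_2)',\qquad v=(1,\delta\mu)'.$$

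The density $f$ of $\varepsilon$ is in $\mathcal F$, and $v'\Sigma^{-1}v\ge\mu^2/\operatorname{Var}V_2\ge l^2/72$. The variable

$$S:=v'\varphi_f(\varepsilon)=-(p'/p)(V_1)+(\mu-l\cos lV_1)\,G$$

does not depend on $\delta$.

Let $U^\delta=F^0(\varepsilon)$, $t=\Phi^{-1}\circ P$ and $U^0=(t(V_1),G)'$. We claim that $(V_1,V_2,U^\delta)$ tends in law to $(V_1,V_2,U^0)$ as $\delta\downarrow0$. This is an instance of the convergence to Knothe's map found by Carlier, Galichon and Santambrogio (2010), and it can be checked directly.

Among standard normal vectors $U$, the vector $U^\delta$ maximizes $\mathrm E[V_1U_1]+\delta\,\mathrm E[V_2U_2]$, while $U^0$ maximizes the first term. Hence any weak limit maximizes the first term, so $U_1=t(V_1)$, and it satisfies $\mathrm E[V_2U_2]\ge\mathrm E[V_2G]=1$. As $U_2$ is independent of $U_1$, it is independent of $V_1$. Therefore $\mathrm E[GU_2]\ge1$, and $U_2=G$.

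The marginals are fixed and square-integrable, so the claim gives

$$\mathrm E[F^0\varphi_f']v=\mathrm E[U^\delta S]\to\mathrm E[U^0S]=(\mathrm E\,t'(V_1),\,0)'.$$

The function $\Phi'\circ\Phi^{-1}$ is concave, symmetric about $1/2$ and zero at $0$. Since $\min(P,1-P)\ge\frac13\min(\Phi,1-\Phi)$, it follows that $\Phi'\circ t\ge\Phi'/3$. Hence $t'\le9/2$. The limit of the ratio in (4) as $\delta\downarrow0$ is thus $O(l^{-2})$. Let $l\to\infty$. □

### A.4. Proofs of Lemma 3 and Propositions 6 and 7.

By Alexandrov's theorem, a convex function has a second-order Taylor expansion at almost every interior point of its domain. Below, $\nabla^2$ denotes the Hessian in this sense. We need two inequalities.

First, for either reference law, almost surely and for all unit vectors $e$,

$$\big(e'\nabla^2\psi^*(Y)e\big)\big(e'\nabla^2\psi(U)e\big)\ge1.\tag{6}$$

Both expansions exist almost surely, because $Y$ and $U$ have densities. Call the two factors $x$ and $y$. Young's inequality

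$$\psi^*(Y+se)+\psi(U+te)\ge(Y+se)'(U+te)$$

is an equality at $s=t=0$, and its first-order terms cancel. Its second-order terms give $xs^2+yt^2\ge2st$ for all $s,t$, which is (6).

Second, let $p\in W^{1,1}(\mathbb R^k)$ be a density carried by an open convex set $\Omega$. Let $\chi$ be finite and convex on $\Omega$, with $\partial_e\chi\,\partial_ep$ integrable. Then

$$-\int_\Omega\partial_e\chi\,\partial_ep\ \ge\ \int_\Omega(e'\nabla^2\chi\,e)\,p.\tag{7}$$

Indeed, on almost every line parallel to $e$, the function $p$ is absolutely continuous, vanishes outside $\Omega$ and tends to zero at infinity. On that line, $m=\partial_e\chi$ is nondecreasing within $\Omega$. Truncate $m$ at $\pm j$ and extend it to a bounded nondecreasing function $m_j$ on the line. Then

$$-\int m_jp'=\int p\,dm_j\ge\int p\,m_j'.$$

Let $j\to\infty$, using dominated convergence on the left and monotone convergence on the right. Integration over the lines gives (7).

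PROOF OF LEMMA 3. Apply (7) to $(\psi^*,g)$, then (6), then Jensen's inequality, and finally (7) to $\psi$ and the standard normal density:

$$e'Me\ \ge\ \mathrm E[e'\nabla^2\psi^*(Y)e]\ \ge\ \mathrm E\frac1{e'\nabla^2\psi(U)e}\ \ge\ \frac1{\mathrm E[e'\nabla^2\psi(U)e]}\ \ge\ \frac1{\mathrm E[(e'Y)(e'U)]}.$$

The integrability required in (7) follows from the Cauchy–Schwarz inequality. The last denominator is $e'Ne$. It is positive by (6) and (7), and at most one because $e'Y$ and $e'U$ have unit variance.

If $e'Me=1$, then $e'Y=e'U$ almost surely, that is, $\partial_e\psi(u)=e'u$ a.e. Since $\psi$ is finite and locally Lipschitz on $\mathbb R^k$, this gives $\psi(u)=\frac12(e'u)^2+\psi_0(u-ee'u)$. The independence claim follows from $Y=\nabla\psi(U)$. □

PROOF OF PROPOSITION 6. (i) By Lemma 1, (C) holds, with

$$\operatorname{Var}a=\Sigma^{-1},\qquad\mathrm E[a\varphi_f']=\Sigma^{-1/2}M\Sigma^{-1/2},\qquad\operatorname{Var}b=\mathrm E[\varepsilon b']=\Sigma .$$

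Let $v$ run through the columns of all the matrices $\tilde D_i^\tau$. Taking $D=D^\tau$ in (3) and using Lemma 3,

$$\lambda_{\rm vdW}(\tau)\ge\sum_v(2v'Mv-|v|^2)\ge\sum_v|v|^2=\lambda_{\mathcal N}(\tau).$$

Equality forces $v'Mv=|v|^2$ for each column. The factorization in Lemma 3 then gives $v'\varphi_g(Y)=v'Y$. In that case, $\lambda_f(\tau)=\sum_v\mathrm E(v'\varphi_g(Y))^2=\lambda_{\mathcal N}(\tau)$. The upper bound is part of (3).

(ii) For a uniform permutation, $\mathrm E|\sum c_tx_{\pi(t)}|^2\le\frac n{n-1}\|x\|_n^2$. By Lemma 1, under $v=0$,

$$\sum c_tF_t=\sum c_tF(\Sigma^{-1/2}\varepsilon_t)+o_{\mathrm P}(1).$$

The location model is locally asymptotically normal, with central sequence $\sum c_t\varphi_f(\varepsilon_t)$. By Le Cam's third lemma, the limit law of $\sum c_tF_t$ under $v$ is $\mathcal N(M\Sigma^{-1/2}v,I)$. Lemma 3 implies $|Mx|\ge|x|$ for all $x$. The noncentrality parameter is therefore at least $v'\Sigma^{-1}v$, which is Hotelling's. □

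PROOF OF PROPOSITION 7. For a scalar null, $\mathcal D=\mathcal D_0\otimes\mathbb R^{k\times k}$, where $\mathcal D_0$ is a space of scalar sequences. So the unconstrained maximizer in (3) belongs to $\mathcal D$. With $\sigma^2=\mathrm E|U|^2/k$, we get $\lambda_{a,b}(\tau)=\sigma^{-4}\sum_i|M\tilde D_i^\tau N|^2$. The mean of a quadratic form over the unit sphere is its trace divided by the dimension. Hence

$$\overline{\mathrm{ARE}}_f=\frac{|M|^2|N|^2}{k^2\sigma^4}\ge\frac{(\operatorname{tr}M\,\operatorname{tr}N)^2}{k^4\sigma^4}.\tag{8}$$

For the Gaussian reference law, Lemma 3 gives $M_{jj}N_{jj}\ge1$ with $N_{jj}>0$. Thus $\operatorname{tr}M\operatorname{tr}N\ge k^2$, and (8) is at least one. Gaussian $f$ attains this value.

For the Spearman reference law, $\sigma^2=1/(3k)$. We first reduce the problem to one dimension. Average $\psi$ over the orthogonal group, setting $\Psi(u)=\int\psi(Ou)\,dO$ for $|u|<1$. This function is convex and radial. Its radial derivative $q$ is nonnegative and nondecreasing, and $\operatorname{tr}N=\int_0^1\rho\,q(\rho)\,d\rho$.

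Fatou's lemma, applied to nonnegative second differences, gives for almost all $u$

$$\int(Oe)'\nabla^2\psi(Ou)(Oe)\,dO\le e'\nabla^2\Psi(u)e .$$

With $\rho=|u|$, the right side is $q'(\rho)$ for $e=u/\rho$, and $q(\rho)/\rho$ for unit $e\perp u$. By (7), $\operatorname{tr}M\ge\mathrm E\operatorname{tr}\nabla^2\psi^*(Y)$. Apply (6) in a basis made of one radial and $k-1$ tangential vectors, and then Jensen's inequality over $O$. This yields

$$\operatorname{tr}M\ge\mathcal J(q):=\int_0^1\Big[\frac1{q'(\rho)}+\frac{(k-1)\rho}{q(\rho)}\Big]d\rho .$$

In particular, $\mathcal J(q)<\infty$ and $q>0$ on $(0,1)$.

Put $c=\sqrt2\,c_k$ and $m=(c^2+k-1)/(2c)$. We claim that every positive nondecreasing $q$ with $\mathcal J(q)<\infty$ satisfies

$$\mathcal J(q)+\int_0^1\rho\,q\,d\rho\ge m.\tag{9}$$

The function $y(x)=\sqrt x\,J_{\sqrt{2k-1}/2}(x/\sqrt2)$ solves $2y''=((k-1)/x^2-1)y$. It is positive and increasing on $(0,c)$, and $y'(c)=0$. Hence $y''(c)\le0$, so $c^2\ge k-1$. On $(0,c]$, put

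$$w=y'/y,\qquad h(x)=w(x)+\frac{k-1}{2x}+\frac x2 .$$

For $x>c$, put $w=0$ and $h=m$. Then, on $(0,\infty)$,

$$h'=-w^2,\qquad m\le h(x)\le C(1+1/x),\qquad 2h(x)\le2w(x)+\frac{k-1}x+x .$$

Since $1/q'\ge2\rho\,w(q)-\rho^2w(q)^2q'$, we obtain, almost everywhere,

$$\frac1{q'}+\frac{(k-1)\rho}q+\rho q\ \ge\ 2\rho\,h(q)+\rho^2h'(q)q'=\big(\rho^2h(q)\big)'.$$

As $h\circ q$ is nonincreasing, the singular part of the derivative of $\rho^2h(q)$ is nonpositive. Integration over $[\eta,1-\eta]$ therefore bounds the left side of (9) below by $(1-\eta)^2m-\eta^2h(q(\eta))$. The Cauchy–Schwarz inequality gives $\eta^2/q(\eta)\le\int_0^\eta d\rho/q'\to0$ as $\eta\to0$. This proves (9).

Apply (9) to $xq$ and minimize over $x>0$. We find

$$\operatorname{tr}M\operatorname{tr}N\ge\frac{m^2}4=\frac{(2c_k^2+k-1)^2}{32c_k^2},$$

and (8) gives the stated lower bound.

Finally, at an elliptical $f$ the map $F$ is radial, so $M$ and $N$ are multiples of $I$. The ARE is then free of $\tau$ and equals the Spearman ARE in Proposition 8 of HP. Proposition 10 of HP states that its infimum over elliptical densities in $\mathcal F$ is the stated constant. The bound is therefore sharp. □
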